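# Hyperspace Selections and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact space that admits a continuous choice of a point from each nonempty closed subset is orderable, and hence at most one-dimensional. Conversely, every complete metric space of covering dimension zero admits such a *selection*.

Gutev and Nogura have asked how far selections restrict dimension in general. They have also asked how zero-dimensionality and total disconnectedness relate to the density of the set of points that selections can choose from the whole space.

We answer these questions in ZFC. For every $n\le\infty$ there is a normal space with a selection and with $\operatorname{ind}=\operatorname{Ind}=\dim=n$. In contrast, a selection forces $\operatorname{ind}\le1$ on metrizable spaces and $\dim\le1$ on regular Lindelöf spaces. For a regular space with a selection, the choosable points are dense exactly when the space is totally disconnected. This does not imply dimension zero, even for Polish subsets of the plane.

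## 1 Introduction

Every nonempty closed subset of $[0,1]$ has a least element, and this element depends continuously on the set. On the circle or the square no continuous choice is possible, even from two-point sets. Since the work of Michael [Mi51], selections have therefore been studied as a weak form of linear order. Ordered spaces have dimension at most one, which suggests the same bound for spaces with a selection.

All spaces below are Hausdorff. Let $\mathcal F(X)$ be the set of nonempty closed subsets of $X$. It carries the Vietoris topology, with basic open sets
$$\langle V_1,\dots,V_m\rangle=\{F: F\subseteq V_1\cup\dots\cup V_m,\ F\cap V_i\ne\emptyset\text{ for all }i\}$$
for open $V_i\subseteq X$. A *selection* on $X$ is a continuous map $f:\mathcal F(X)\to X$ with $f(F)\in F$ for all $F$. The *orbit* of $X$ is
$$\operatorname{Orb}(X)=\{f(X): f\text{ a selection on }X\}.$$
A space is *totally disconnected* if clopen sets separate its points. The following results are known.

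**Fact 1.**

a) Suppose $X$ has a linear order whose open rays are open sets and in which every nonempty closed set has a least element. Then $\min$ is a selection [Mi51, Lemma 7.5.1].

b) A compact space with a selection is orderable [MW81].

c) A completely metrizable space with $\dim X=0$ has a selection [EHM68, Ch70]. A metrizable space with a selection is completely metrizable [MPP96].

d) If $\operatorname{Orb}(X)$ is dense, then $X$ is totally disconnected [GN01, Theorem 1.5].

e) If $X$ is first countable and totally disconnected, then $\operatorname{Orb}(X)$ is closed [Gu26].

Item b) extends, with "suborderable" in place of "orderable", to pseudocompact Tychonoff spaces; see the survey [Gu23]. Without a compactness assumption, a selection need not make the space suborderable. This leads to three problems of Gutev and Nogura [GN01, GN07], which we paraphrase and number in our own way.

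**Question 2.** Let $X$ have a selection.

a) Can $X$ have dimension greater than one?

b) If $\operatorname{Orb}(X)$ is dense, must $X$ be zero-dimensional?

c) If $X$ is totally disconnected, must $\operatorname{Orb}(X)$ be dense?

The closest work we know is Gutev's. He characterized density of the orbit by the existence of a clopen $\pi$-base [Gu06], described the local structure at points of the orbit [Gu24], and proved Fact 1e).

Theorem 17 answers a) affirmatively, with normal examples of every dimension. Theorem 12 gives the opposite answer for $\operatorname{ind}$ on metrizable spaces and for $\dim$ on regular Lindelöf spaces. Corollary 11 answers b) negatively. Theorem 10 answers c) affirmatively for regular spaces, and Example 7b) shows that regularity is needed.

We write $\overline V$ and $\partial V$ for closure and boundary. A set is *perfect* if it is nonempty, closed and without isolated points. A space is *scattered* if it has no perfect subset. A closed set $L$ is a *partition* between $A$ and $B$ if $X\setminus L$ is the disjoint union of open sets $U\supseteq A$ and $V\supseteq B$. Finally, $\operatorname{ind}$, $\operatorname{Ind}$ and $\dim$ denote the small inductive, large inductive and covering dimension.

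## 2 Selections and Disconnectedness

We use the following results of dimension theory. Items a) to c) are in [En95], and d) is a special case of [Tel68].

**Fact 3.**

a) For normal $X$ one has $\operatorname{ind}X\le\operatorname{Ind}X$ and $\dim X\le\operatorname{Ind}X$. Moreover, $\dim X\le n$ iff any $n+1$ pairs of disjoint closed sets admit partitions with empty intersection.

b) For metrizable $X$ one has $\operatorname{Ind}X=\dim X$. If $X$ is also separable, this equals $\operatorname{ind}X$.

c) Let $X$ be metrizable and $E$ a countable union of closed sets with $\dim\le0$. Then any two disjoint closed subsets of $X$ have a partition missing $E$.

d) A scattered metrizable space has $\dim\le0$.

The next lemma collects elementary properties of selections. The devices in a) and b) are standard; compare [Gu24]. The argument for c) appears in [Gu26, Section 2]. Item e) is close to the results on quasi-components in [GN01].

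**Lemma 4.** Let $f$ be a selection on $X$ and let $A\in\mathcal F(X)$.

a) If $G_0\subseteq G_1\subseteq\cdots$ belong to $\mathcal F(X)$, then the sequence $f(G_k)$ converges.

b) Let $U$ be an open neighbourhood of $f(A)$ and let $D$ be a dense subset of $A$. Then there is a nonempty finite $S\subseteq D$ such that $f(G)\in U$ for all closed $G$ with $S\subseteq G\subseteq A$.

c) The set
$$\mathsf C(A)=\{x\in X\setminus A: f(A\cup\{x\})=x\}$$
is open, and its boundary is contained in $\{f(A)\}$.

d) Suppose $A=T\cup F$, where $T$ is finite, $F$ is closed, $T\cap F=\emptyset$ and $f(A)\in F$. Then the set
$$\mathsf D(T,F)=\{x\in X\setminus\{f(A)\}: f(A\cup\{x\})\in F\}$$
is open, and its boundary is contained in $\{f(A)\}$.

e) Every closed nowhere dense set $L\subseteq X$ is totally disconnected.

*Proof.*

a) Let $G$ be the closure of $\bigcup_kG_k$. If $G\in\langle V_1,\dots,V_m\rangle$, then every $G_k$ lies in $\bigcup_iV_i$, and each $V_i$ meets $G_k$ for large $k$. Hence $G_k\to G$ and $f(G_k)\to f(G)$.

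b) Choose a basic set with $A\in\langle V_1,\dots,V_m\rangle\subseteq f^{-1}(U)$, and pick one point of $D$ in each $V_i$.

c) Put $p=f(A)$ and $h(x)=f(A\cup\{x\})$. The map $h:X\to X$ is continuous, satisfies $h(x)\in A\cup\{x\}$, and equals $p$ on $A$. Thus $\mathsf C(A)=h^{-1}(X\setminus A)$ is open. The set $\mathsf C(A)\cup\{p\}$ is the fixed point set of $h$, so it is closed.

d) With the same $h$ and $p$, the set $\mathsf D(T,F)=\{x:h(x)\neq x,\ h(x)\notin T\}$ is open. The set $\mathsf D(T,F)\cup\{p\}=h^{-1}(F)$ is closed.

e) Write $x\prec y$ if $x\ne y$ and $f(\{x,y\})=x$. By c), for each $z$ the sets $\{x:x\prec z\}$ and $\{x:z\prec x\}$ are open and partition $X\setminus\{z\}$.

Let $a,b\in L$ with $a\prec b$, and consider the open set $I=\{z:a\prec z\text{ and }z\prec b\}$. If $I\ne\emptyset$, choose $z\in I\setminus L$. Then $\{x\in L:x\prec z\}$ is clopen in $L$ and contains $a$ but not $b$. If $I=\emptyset$, then the neighbourhood $\{x:a\prec x\}$ of $b$ misses $\{x:x\prec b\}$. The latter set is therefore clopen, and it contains $a$ but not $b$. ∎

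### 2.1 Total Disconnectedness does not imply Dimension Zero

Let $\mathbb N=\{1,2,\dots\}$, and let $Q\subseteq2^{\mathbb N}$ consist of the sequences with finitely many ones. For a finite word $s$, write $[s]$ for the set of sequences extending it.

**Observation 5.** Refine the topology of $2^{\mathbb N}$ without changing the neighbourhoods of any point outside $Q$. The resulting space is totally disconnected and has a selection.

*Proof.* Cylinders remain clopen and separate points. Put $t<t'$ if $t$ has the digit $1$ at the first position where the two differ. This order induces the usual compact topology, so its open rays are open in the finer one.

Let $F$ be nonempty and closed in the finer topology, and let $t$ be the least element of its usual closure. If $t\notin Q$, then $t\in F$ by hypothesis. Otherwise $t=s000\cdots$ is the greatest element of a cylinder $[s]$. This cylinder meets $F$, and all elements of $F$ are $\ge t$, so again $t\in F$. Now apply Fact 1a). ∎

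We apply this to a function of Kuratowski [Ku32]; see also [DH05].

**Definition 6.** For $t\in2^{\mathbb N}$, let $r_1<r_2<\cdots$ be the finite or infinite list of positions of its ones. Put
$$\varphi(t)=\sum_j(-1)^{r_j}2^{-j}.$$
Let $K\subseteq2^{\mathbb N}\times[-1,1]$ be the graph of $\varphi$.

That $K$ is one-dimensional is Kuratowski's result. We include a proof for completeness.

**Example 7.**

a) The space $K$ is Polish, totally disconnected and one-dimensional, and it has a selection.

b) Let $X$ be $2^{\mathbb N}$ with $Q$ added as an open set. Then $X$ is second countable and totally disconnected, and it has a selection. However, $\operatorname{Orb}(X)$ is not dense.

*Proof.*

a) For a word $s$ with $k$ ones, put
$$c(s)=\varphi(s000\cdots),\qquad J(s)=[c(s)-2^{-k},\,c(s)+2^{-k}].$$
Then $\varphi$ maps $[s]$ into $J(s)$ and attains both endpoints there. In particular, $\varphi$ is continuous at every point outside $Q$. So Observation 5 applies when we identify $K$ with $2^{\mathbb N}$.

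The set $\overline K\setminus K$ is the union, over $t\in Q$, of the $F_\sigma$-sets $\overline K\cap(\{t\}\times([-1,1]\setminus\{\varphi(t)\}))$. Hence $K$ is Polish. Also $\dim K\le\dim(2^{\mathbb N}\times[-1,1])=1$.

Suppose $\dim K=0$. Then some clopen $H\subseteq K$ contains $\{\varphi\le-\frac12\}$ and misses $\{\varphi\ge\frac12\}$. Call $s$ *split* if there is an $\varepsilon>0$ such that, for all $t\in[s]$,
$$\varphi(t)<\min J(s)+\varepsilon\ \Rightarrow\ t\in H,\qquad \varphi(t)>\max J(s)-\varepsilon\ \Rightarrow\ t\notin H .$$
The empty word is split. Let $s$ be split and put $t=s000\cdots$. There are $m$ and $\varepsilon'>0$ such that all $u\in[s0^m]$ with $|\varphi(u)-c(s)|<\varepsilon'$ lie on the same side of $H$ as $t$.

Choose $s'=s0^{m'}1$ with $m'\ge m$, placing the last digit at an even position if $t\in H$ and at an odd position otherwise. Then $J(s')$ is the upper half of $J(s)$ in the first case and the lower half in the second. In both cases $s'$ is split.

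Repeating this step gives a sequence $t^*\notin Q$ with infinitely many split prefixes. Their cylinders form a neighbourhood base at $t^*$ in $K$, and each meets both $H$ and its complement. This contradicts that $H$ is clopen.

b) Observation 5 applies again. Suppose a selection $f$ has $p=f(X)\in Q$. Since $X$ has no isolated points, Lemma 4b) gives a nonempty finite $S_0\not\ni p$ with $f(G)\in Q$ for all closed $G\supseteq S_0$. A second application gives a finite $S_1\supseteq S_0$ with $x=f(S_1)\notin S_0$.

Then $\mathsf C(S_1\setminus\{x\})$ is an open subset of $Q$ that contains $x$. It therefore contains some $[s]\cap Q$, and its boundary contains the infinite set $[s]\setminus Q$. This contradicts Lemma 4c). So $\operatorname{Orb}(X)$ misses the open set $Q$. ∎

## 3 Open Sets with Two Boundary Points

Lemma 4 supplies open sets with small boundary, but it does not control where they lie. The next result does.

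**Theorem 8.** Let $X$ have a selection, let $P\subseteq X$ be perfect, and let $W\supseteq P$ be open. Then some open set $N\subseteq W$ meets $P$ and has at most two boundary points.

The proof is a game with infinitely many rounds. In each round we offer an open set $N$ with at most two boundary points, and an opponent answers with a point of $N\setminus W$. The offer must allow us to continue after every possible answer.

Fix a selection $f$. A *position* is a pair $(T,F)$ of disjoint sets, with $T$ finite (possibly empty) and $F$ perfect, such that $f(T\cup F)\in F$.

**Lemma 9.** For every position $(T,F)$ there are a nonempty finite $S\subseteq F$, a perfect $F'\subseteq F$ and an open $N\subseteq X$ with the following properties.

a) $f(T\cup S)\in F$.

b) $N$ meets $F$, and $|\partial N|\le2$.

c) For every $y\in N\setminus F$, one has $f(T\cup S\cup\{y\})=y$, and $(T\cup S\cup\{y\},F')$ is a position.

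*Proof.* Put $A=T\cup F$ and $p=f(A)\in F$. Removing finitely many points of $F$ from $A$ leaves a dense subset of $A$. We apply Lemma 4b) to $A$ three times.

First use the neighbourhood $X\setminus T$ of $p$. This gives a nonempty finite $S_0\subseteq F\setminus\{p\}$ such that
$$f(G)\in F\quad\text{for all closed }G\text{ with }T\cup S_0\subseteq G\subseteq A.\tag{1}$$

Next use the neighbourhood $X\setminus(T\cup S_0)$. This gives a finite $S_1$ with $S_0\subseteq S_1\subseteq F\setminus\{p\}$ and
$$x:=f(T\cup S_1)\in S_1\setminus S_0 .$$
Put $S=S_1\setminus\{x\}$. Then a) holds by (1), and $x\in\mathsf C(T\cup S)$.

Finally use the neighbourhood $X\setminus(T\cup S_1)$. This gives a nonempty finite $S_2\subseteq F\setminus S_1$ such that
$$f(G)\notin T\cup S_1\quad\text{for all closed }G\text{ with }T\cup S_2\subseteq G\subseteq A.\tag{2}$$
Choose disjoint open sets $V_1\supseteq S_1$ and $V_2\supseteq S_2$, and put $F'=\overline{F\cap V_2}$. This set is perfect, contains $S_2$ and misses $T\cup S_1$.

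By (2), both $f(T\cup S\cup F')$ and $f(T\cup S\cup F'\cup\{x\})$ lie in $F'$. Hence $\mathsf D(T\cup S,F')$ is defined, and it contains $x$ because $x\notin F'$. Put
$$N=\mathsf C(T\cup S)\cap\mathsf D(T\cup S,F').$$
This open set contains $x\in F$ and has at most two boundary points, by Lemma 4c) and d). This proves b). The two assertions in c) follow from $y\in\mathsf C(T\cup S)$ and $y\in\mathsf D(T\cup S,F')\setminus F'$, respectively. ∎

*Proof of Theorem 8.* Suppose there is no such $N$. Start from the position $(T_0,F_0)=(\emptyset,P)$.

Given a position $(T_k,F_k)$ with $F_k\subseteq P$, take $S$, $F'$ and $N$ from Lemma 9. By assumption there is a point $y\in N\setminus W$, and $y\notin F_k$. Put
$$G_k=T_k\cup S,\qquad T_{k+1}=G_k\cup\{y\},\qquad F_{k+1}=F'.$$
Then $(T_{k+1},F_{k+1})$ is a position, $f(G_k)\in P$ and $f(T_{k+1})\notin W$.

Along the increasing sequence $G_0\subseteq T_1\subseteq G_1\subseteq T_2\subseteq\cdots$, the values of $f$ thus alternate between the disjoint closed sets $P$ and $X\setminus W$. This contradicts Lemma 4a). ∎

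### 3.1 Total Disconnectedness implies a Dense Orbit

**Theorem 10.** For a regular space $X$ with a selection, the following are equivalent:

i) $X$ is totally disconnected.

ii) Every nonempty open set contains a nonempty clopen set.

iii) $\operatorname{Orb}(X)$ is dense.

The new implication is i)⇒ii). The equivalence of ii) and iii) is due to Gutev [Gu06].

*Proof.*

i)⇒ii): Let $W$ be nonempty and open. We may assume it contains no isolated point of $X$. Choose a nonempty open $V$ with $\overline V\subseteq W$. Then $\overline V$ is perfect, so Theorem 8 gives a nonempty open $N\subseteq W$ with finite boundary. Pick $a\in N$ and a clopen $H\ni a$ missing $\partial N$. Then $H\cap N$ is a nonempty clopen subset of $W$.

ii)⇒iii): Let $f$ be a selection and $H$ a nonempty clopen set. Put $g(F)=f(F\cap H)$ if $F$ meets $H$, and $g(F)=f(F)$ otherwise. The two cases are clopen in $\mathcal F(X)$, and $g$ is continuous on each. So $g$ is a selection with $g(X)\in H$.

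iii)⇒i): This is Fact 1d). ∎

Together with Fact 1e) and Example 7a), this gives

**Corollary 11.** A regular first countable space $X$ with a selection is totally disconnected iff $\operatorname{Orb}(X)=X$. In particular, the one-dimensional Polish space $K$ satisfies $\operatorname{Orb}(K)=K$.

### 3.2 Metrizable and Lindelöf Spaces

**Theorem 12.** Let $X$ have a selection.

a) If $X$ is metrizable, then $\operatorname{ind}X\le1$.

b) If $X$ is regular and Lindelöf, then $\dim X\le1$.

In particular, a separable metrizable space with a selection has $\operatorname{ind}=\operatorname{Ind}=\dim\le1$.

*Proof.*

a) Fix a metric. Let $E_n$ be the set of points that have no open neighbourhood with finite boundary and diameter less than $1/n$. This set is closed.

It is also scattered. Otherwise it contains a perfect set, and hence a perfect set $P$ of diameter less than $1/(3n)$. The open $1/(4n)$-neighbourhood $W$ of $P$ has diameter less than $1/n$, so Theorem 8 contradicts $P\subseteq E_n$.

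Put $E=\bigcup_nE_n$. By Fact 3c) and d), every point of $X$ has arbitrarily small open neighbourhoods $V$ whose boundary $L=\partial V$ misses $E$. It suffices to show $\operatorname{ind}L\le0$.

The set $L$ is closed and nowhere dense, so it is totally disconnected by Lemma 4e). Let $a\in L$. Since $a\notin E$, it has arbitrarily small open neighbourhoods $N$ with finite boundary. Choose $H\ni a$ clopen in $L$ and missing $\partial N$. Then $H\cap N$ is a clopen neighbourhood of $a$ in $L$.

b) The space $X$ is normal. Let $(A_1,B_1)$ and $(A_2,B_2)$ be pairs of disjoint closed sets. By Fact 3a), we must find disjoint partitions for them.

Let $\mathcal N$ be the family of open sets that have finite boundary and miss at least one of $A_1,B_1$. Every perfect set $R$ meets a member of $\mathcal N$. Indeed, let $W$ be one of $X\setminus A_1$ and $X\setminus B_1$ that meets $R$. Choose an open $V$ that meets $R$ and satisfies $\overline V\subseteq W$, and apply Theorem 8 to $\overline{R\cap V}$.

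Take a continuous $\psi:X\to[0,1]$ that is $0$ on $A_2$ and $1$ on $B_2$. Call $M\subseteq X$ *negligible* if $\psi(M\setminus\bigcup\mathcal N')$ is countable for some countable $\mathcal N'\subseteq\mathcal N$. The negligible sets form a $\sigma$-ideal, which contains the members of $\mathcal N$ and the fibres of $\psi$.

We claim that $X$ itself is negligible. Let $R$ be the closed set of points without a negligible neighbourhood. Every Lindelöf subspace of $X\setminus R$ is negligible. Suppose $e$ is isolated in $R$, and take a closed neighbourhood $M$ of $e$ with $M\cap R=\{e\}$. The set $M\setminus\psi^{-1}(\psi(e))$ is an $F_\sigma$, hence Lindelöf, and it misses $R$. So it is negligible, and therefore $M$ is negligible. This contradicts $e\in R$.

Thus $R$ is empty or perfect. It meets no member of $\mathcal N$, so it is empty, and the claim follows.

Choose $N_0,N_1,\ldots\in\mathcal N$ witnessing the claim. The sets $M_i=N_i\setminus\bigcup_{j<i}\overline{N_j}$ are open and pairwise disjoint. They cover $\bigcup_iN_i$ except for points of the countable set $\bigcup_i\partial N_i$. Hence for some $t\in(0,1)$, the partition $L_2=\psi^{-1}(t)$ between $A_2$ and $B_2$ lies in $\bigcup_iM_i$.

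Let $H$ be the union of those sets $L_2\cap M_i$ that meet $A_1$. Then $H$ is clopen in $L_2$, contains $L_2\cap A_1$ and misses $B_1$. So $A_1\cup H$ and $B_1\cup(L_2\setminus H)$ are disjoint closed sets. Any partition between them is a partition between $A_1$ and $B_1$ that misses $L_2$. ∎

## 4 Spaces of Arbitrary Dimension

We now show that both bounds fail for normal spaces. Our examples are graphs of functions from a set of ordinals to a separable metrizable space $Y$. The well-order provides the selection, while stationary fibres make the graph inherit the dimension of $Y$.

Recovering dimension at a missing end of an ordinal is an idea of Dowker [Do55]. Scattered Tychonoff spaces of positive dimension were constructed by Solomon [So76] and Terasawa [Ter80]. For clubs and stationary sets, see [Je03].

Let $\mathfrak c=2^{\aleph_0}$ and $\kappa=\mathfrak c^{++}$, and let $\mu$ be either $\omega$ or $\mathfrak c^+$. **From here on, sums, products and powers of ordinals are ordinal operations.** Put $\lambda=\kappa^\omega=\sup_k\kappa^k$. Every nonzero $\alpha<\lambda$ has a unique normal form
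$$\alpha=\kappa^{k_1}\xi_1+\dots+\kappa^{k_r}\xi_r,\qquad \omega>k_1>\dots>k_r,\quad0<\xi_i<\kappa .$$
It has cofinality $\mu$ exactly when its last digit $\xi_r$ does.

**Definition 13.** Let $Y$ be a nonempty separable metrizable space. Since $|Y|\le\mathfrak c$, we can split $\{\xi<\kappa:\operatorname{cf}\xi=\mu\}$ into disjoint stationary sets $S_y$, $y\in Y$.

a) Let $X=\{\alpha<\lambda:\operatorname{cf}\alpha=\mu\}$. Define $\pi:X\to Y$ by $\pi(\alpha)=y$ if the last digit of $\alpha$ lies in $S_y$.

b) Give $X$ the topology of the graph of $\pi$ in $\lambda\times Y$. Thus the basic neighbourhoods of $\alpha$ are the sets $(\gamma,\alpha]\cap\pi^{-1}(O)$, where $\gamma<\alpha$ and $O\ni\pi(\alpha)$ is open.

c) A *gap* is an ordinal $\delta<\lambda$ of cofinality $\kappa$. The *trace* of a closed set $A\subseteq X$ at a gap $\delta$ is
$$A_\delta=\{y\in Y: A\cap\pi^{-1}(O)\cap\delta\text{ is unbounded in }\delta\text{ for every open }O\ni y\}.$$

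The space $X$ is Tychonoff, and it is first countable if $\mu=\omega$. It is scattered, because the least element of any subset is isolated in that subset. By Fact 1a), it has the selection $\min$.

### 4.1 Traces and Small Inductive Dimension

Every gap has the form $\delta=\beta+\kappa^{k+1}$, where $\beta=0$ or all exponents in the normal form of $\beta$ exceed $k$. The map $e_\delta(\xi)=\beta+\kappa^k\xi$, for $\xi<\kappa$, is increasing, continuous and cofinal in $\delta$. By Definition 13a),
$$e_\delta(\xi)\in X\quad\text{and}\quad\pi(e_\delta(\xi))=y\qquad\text{for all }\xi\in S_y.\tag{3}$$

**Lemma 14.** Let $\delta$ be a gap and let $A,B\subseteq X$ be closed.

a) The set $A_\delta$ is closed, and $\pi(A\cap(\gamma,\delta))\subseteq A_\delta$ for some $\gamma<\delta$.

b) A point $y$ lies in $A_\delta$ iff there is a club $\Gamma\subseteq\kappa$ with $e_\delta(\Gamma\cap S_y)\subseteq A$.

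c) One has $(A\cup B)_\delta=A_\delta\cup B_\delta$ and $(A\cap B)_\delta=A_\delta\cap B_\delta$. Moreover, $(\pi^{-1}Z)_\delta=Z$ for closed $Z\subseteq Y$.

*Proof.* Fix a countable base of $Y$.

a) The complement of $A_\delta$ is the union of the basic sets $O$ for which $A\cap\pi^{-1}(O)\cap\delta$ is bounded in $\delta$. Let $\gamma<\delta$ exceed all these countably many bounds.

b) Let $y\in A_\delta$. For each basic $O\ni y$, consider the limit ordinals $\xi<\kappa$ such that $A\cap\pi^{-1}(O)$ is unbounded below $e_\delta(\xi)$. They form a club. Let $\Gamma$ be the intersection of these countably many clubs. For $\xi\in\Gamma\cap S_y$, every basic neighbourhood of $e_\delta(\xi)$ meets $A$, by (3). So $e_\delta(\xi)\in A$. The converse holds because $\Gamma\cap S_y$ is unbounded.

c) The formula for unions follows from the definition. The formula for intersections follows from b), by intersecting two clubs. The last assertion follows from (3) and the closedness of $Z$. ∎

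To bound $\operatorname{ind}$ from below, we need many gaps at once. We use a standard pigeonhole principle:

> If $\kappa^j$, with $j<\omega$, is coloured with at most $\mathfrak c$ colours, then some colour class has order type $\kappa^j$.

For $j=0$ this is trivial. For the induction step, split $\kappa^{j+1}$ into $\kappa$ consecutive blocks of type $\kappa^j$, and choose a suitable colour in each block. Some colour is chosen $\kappa$ times.

**Proposition 15.**

a) Let $A\subseteq X$ and $Z\subseteq Y$ be closed, and let $0\le k<\omega$ with $\operatorname{ind}Z\ge k$. Suppose $Z\subseteq A_\delta$ for all $\delta$ in a set $\Delta$ of gaps of order type $\kappa^k$. Then $\operatorname{ind}A\ge k$.

b) $\operatorname{ind}X=\dim Y$.

*Proof.*

a) We use induction on $k$. For $k=0$, some trace of $A$ is nonempty, so $A\ne\emptyset$.

Let $k\ge1$. Since $\operatorname{ind}Z\ge k$ and $Y$ is regular, there are $z\in Z$ and an open $O\ni z$ in $Y$ such that
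$$\operatorname{ind}\partial_ZV\ge k-1\quad\text{whenever }V\text{ is open in }Z\text{ and }z\in V\subseteq\overline O.\tag{4}$$

List $\Delta$ increasingly as $(\delta_\eta)_{\eta<\kappa^k}$. Its supremum $\delta^*$ has cofinality $\kappa$, whereas $\operatorname{cf}\lambda=\omega$. So $\delta^*$ is a gap. The ordinals
$$\alpha_\xi=\sup\{\delta_\eta:\eta<\kappa^{k-1}\xi\},\qquad\xi<\kappa\text{ a nonzero limit},$$
form a club in $\delta^*$. By (3) and the stationarity of $S_z$, one of them, say $\alpha=\alpha_\xi$, lies in $X$ and has $\pi(\alpha)=z$.

We check that $\alpha\in A$. Let $(\gamma,\alpha]\cap\pi^{-1}(O')$ be a basic neighbourhood of $\alpha$. There is a $\delta\in\Delta\cap(\gamma,\alpha)$, and $z\in A_\delta$. So the neighbourhood meets the closed set $A$.

Now let $U$ be any relatively open subset of $A$ with $\alpha\in U\subseteq\pi^{-1}(O)$. Put
$$E=\overline U,\qquad F=A\setminus U,\qquad L=E\cap F=\partial_AU.$$
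It suffices to show $\operatorname{ind}L\ge k-1$. Choose $\gamma<\alpha$ and an open $O'\ni z$ with $A\cap(\gamma,\alpha]\cap\pi^{-1}(O')\subseteq U$. Since $\xi$ is a limit, $\Delta\cap(\gamma,\alpha)$ contains a set $\Delta'$ of order type $\kappa^{k-1}$. For $\delta\in\Delta'$, Lemma 14c) and the choice of $O'$ give
$$Z\subseteq E_\delta\cup F_\delta,\qquad E_\delta\subseteq\overline O,\qquad z\notin F_\delta .$$
Hence $V(\delta)=Z\setminus F_\delta$ is open in $Z$, and $z\in V(\delta)\subseteq E_\delta\subseteq\overline O$. Its boundary in $Z$ is contained in $E_\delta\cap F_\delta=L_\delta$. By (4), this boundary has $\operatorname{ind}\ge k-1$.

The space $Y$ has at most $\mathfrak c$ closed subsets. By the pigeonhole principle, $\partial_ZV(\delta)$ is one fixed set $Z'$ for all $\delta$ in some subset of $\Delta'$ of order type $\kappa^{k-1}$. The induction hypothesis, applied to $L$ and $Z'$, gives $\operatorname{ind}L\ge k-1$.

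b) For finite $k\le\dim Y$, apply a) with $A=X$, $Z=Y$ and $\Delta=\{\kappa\cdot(\eta+1):\eta<\kappa^k\}$. This gives $\operatorname{ind}X\ge\dim Y$.

Conversely, $\operatorname{ind}\pi^{-1}(Z)\le\operatorname{ind}Z$ for all closed $Z\subseteq Y$, by induction on $\operatorname{ind}Z$. Indeed, for $O$ open in $Z$, the boundary of $(\gamma,\alpha]\cap\pi^{-1}(O)$ in $\pi^{-1}(Z)$ lies in $\pi^{-1}(\partial_ZO)$. ∎

### 4.2 Normality and the Main Result

**Proposition 16.** Let $\mu=\mathfrak c^+$.

a) The space $X$ is normal.

b) $\operatorname{Ind}X\le\dim Y$.

c) $\dim X\ge\dim Y$.

*Proof.*

a) Fix a closed $Z\subseteq Y$, and put $T(\delta)=\pi^{-1}(Z)\cap[0,\delta)$ for $\delta\le\lambda$. We show by induction on $\delta$ that any two disjoint closed sets $A,B\subseteq T(\delta)$ have a partition. This property passes to clopen subspaces and to topological sums. The case $\delta=0$ is trivial. Since $|\lambda|=\kappa=\mu^+$, three cases remain.

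*Case 1: $\delta=\alpha+1$.* We may assume $\alpha\in T(\delta)$ and, by symmetry, $\alpha\notin B$. Choose a closed neighbourhood $M$ of $\alpha$ in $T(\delta)$ that misses $B$. Take a partition $L$ in $T(\alpha)$ between $(A\cup M)\setminus\{\alpha\}$ and $B$. The first side remains open when $\alpha$ is added to it. So $L$ is a partition between $A$ and $B$ in $T(\delta)$.

*Case 2: $\delta$ is a limit with $\operatorname{cf}\delta\le\mu$.* Choose a continuous increasing sequence $(\gamma_i)_{i<\operatorname{cf}\delta}$ cofinal in $\delta$, with $\gamma_0=0$ and each $\gamma_{i+1}$ a successor. Its limit terms have cofinality less than $\mu$, so no term belongs to $X$. Hence $T(\delta)$ is the topological sum of the sets $T(\gamma_{i+1})\setminus T(\gamma_i)$. Each of these is clopen in $T(\gamma_{i+1})$, so the induction hypothesis applies.

*Case 3: $\delta$ is a gap.* Then $\delta\notin X$, so $T(\delta)$, $A$ and $B$ are closed in $X$. By Lemma 14, the traces $A_\delta$ and $B_\delta$ are disjoint closed subsets of $Z$. Moreover, for some $\gamma<\delta$,
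$$\pi(A\cap(\gamma,\delta))\subseteq A_\delta,\qquad\pi(B\cap(\gamma,\delta))\subseteq B_\delta .$$
Let $P$ be a partition between $A_\delta$ and $B_\delta$ in $Z$. Then $\pi^{-1}(P)\cap(\gamma,\delta)$ is a partition between the parts of $A$ and $B$ in the clopen set $T(\delta)\cap(\gamma,\delta)$. On its complement $T(\gamma+1)$, use the induction hypothesis.

Thus every $T(\delta)$ is normal. Taking $Z=Y$ and $\delta=\lambda$ proves a).

b) We show by induction on $n\ge-1$ that $\operatorname{Ind}\pi^{-1}(Z)\le n$ for all closed $Z\subseteq Y$ with $\dim Z\le n$. For $n=-1$ both sets are empty.

For $n\ge0$, repeat the induction in a), requiring in addition that each partition have $\operatorname{Ind}\le n-1$. This stronger property also passes to clopen subspaces and to topological sums, so Cases 1 and 2 are unchanged. In Case 3, choose $P$ with $\dim P\le n-1$, using Fact 3b). Then $\operatorname{Ind}\pi^{-1}(P)\le n-1$ by the induction on $n$. The same bound holds for its clopen subset $\pi^{-1}(P)\cap(\gamma,\delta)$.

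c) Let $1\le n\le\dim Y$ be finite. By Fact 3a), there are $n$ pairs $(A^i,B^i)$ of disjoint closed subsets of $Y$ such that any choice of partitions between them has a common point.

Let $L^i$ be a partition in $X$ between $\pi^{-1}(A^i)$ and $\pi^{-1}(B^i)$. Write $X=E^i\cup F^i$ with $E^i,F^i$ closed and
$$E^i\cap F^i=L^i,\qquad E^i\cap\pi^{-1}(B^i)=\emptyset,\qquad F^i\cap\pi^{-1}(A^i)=\emptyset .$$
Take traces of these identities at the gap $\kappa$. By Lemma 14c), the set $(L^i)_\kappa$ is a partition in $Y$ between $A^i$ and $B^i$. Hence
$$\Big(\bigcap_iL^i\Big)_\kappa=\bigcap_i(L^i)_\kappa\ne\emptyset,$$
and so $\bigcap_iL^i\ne\emptyset$. By Fact 3a), $\dim X\ge n$. ∎

Now take $Y=[0,1]^n$, meaning a point for $n=0$ and the Hilbert cube for $n=\infty$. Propositions 15 and 16, together with Fact 3a), give the main result.

**Theorem 17.** Let $n\in\{0,1,2,\dots,\infty\}$.

a) There is a normal scattered space $X$ with a selection and with
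$$\operatorname{ind}X=\operatorname{Ind}X=\dim X=n.$$

b) There is a first countable Tychonoff scattered space $X$ with a selection and with $\operatorname{ind}X=n$.

Item a) uses $\mu=\mathfrak c^+$, and b) uses $\mu=\omega$. In both cases the isolated points are dense, so $\operatorname{Orb}(X)$ is dense by Theorem 10. A dense orbit therefore places no bound at all on the dimension of a normal space.

## 5 Conclusion

A selection does not bound any of the three classical dimensions, even on normal spaces. It does yield an open set with at most two boundary points near every perfect set. This gives $\operatorname{ind}\le1$ for metrizable spaces and $\dim\le1$ for regular Lindelöf spaces. It also shows that, for regular spaces with a selection, density of the orbit is equivalent to total disconnectedness.

Our arguments do not determine the covering dimension of non-separable metrizable spaces with a selection, since there $\dim$ may exceed $\operatorname{ind}$.

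**Question 18.** Does every metrizable, or even every paracompact, space with a selection satisfy $\dim\le1$?

## References

[Ch70] M. Choban, Many-valued mappings and Borel sets I, *Trans. Moscow Math. Soc.* 22 (1970), 258–280.

[DH05] A. Dow, K. P. Hart, Cosmic dimensions, arXiv:math/0509097.

[Do55] C. H. Dowker, Local dimension of normal spaces, *Quart. J. Math. Oxford* (2) 6 (1955), 101–120.

[EHM68] R. Engelking, R. W. Heath, E. Michael, Topological well-ordering and continuous selections, *Invent. Math.* 6 (1968), 150–158.

[En95] R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, 1995.

[GN01] V. Gutev, T. Nogura, Vietoris continuous selections and disconnectedness-like properties, *Proc. Amer. Math. Soc.* 129 (2001), 2809–2815.

[GN07] V. Gutev, T. Nogura, Selection problems for hyperspaces, in *Open Problems in Topology II*, Elsevier, 2007, 161–170.

[Gu06] V. Gutev, Approaching points by continuous selections, *J. Math. Soc. Japan* 58 (2006), 1203–1210.

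[Gu23] V. Gutev, Extension of hyperspace selections, arXiv:2310.19085.

[Gu24] V. Gutev, Butterfly points and hyperspace selections, arXiv:2401.14384.

[Gu26] V. Gutev, On the variety of hyperspace selections, arXiv:2606.01431.

[Je03] T. Jech, *Set Theory*, 3rd edition, Springer, 2003.

[Ku32] K. Kuratowski, Une application des images de fonctions à la construction de certains ensembles singuliers, *Mathematica (Cluj)* 6 (1932), 120–123.

[Mi51] E. Michael, Topologies on spaces of subsets, *Trans. Amer. Math. Soc.* 71 (1951), 152–182.

[MPP96] J. van Mill, J. Pelant, R. Pol, Selections that characterize topological completeness, *Fund. Math.* 149 (1996), 127–141.

[MW81] J. van Mill, E. Wattel, Selections and orderability, *Proc. Amer. Math. Soc.* 83 (1981), 601–605.

[So76] R. C. Solomon, A scattered space that is not zero-dimensional, *Bull. London Math. Soc.* 8 (1976), 239–240.

[Tel68] R. Telgársky, Total paracompactness and paracompact dispersed spaces, *Bull. Acad. Polon. Sci.* 16 (1968), 567–572.

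[Ter80] J. Terasawa, Spaces $N\cup\mathcal R$ and their dimensions, *Topology Appl.* 11 (1980), 93–102.
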